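\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}
\newcommand{\Alt}{\mathrm{Alt}}

\title{{\sc Locally finite groups isomorphic to all their non--trivial
normal subgroups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every infinite cardinal $\kappa$, we write down a locally finite group
of cardinal $\kappa$ whose non--trivial normal subgroups form an infinite
descending chain of copies of the whole group. This gives an elementary
proof of a theorem of G\"obel, Paras and Shelah on a question of P. Hall.
\end{abstract}

\section{Introduction}

Simple groups, the infinite cyclic group and free groups of infinite rank
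are isomorphic to all their non--trivial normal subgroups. Philip Hall asked
whether any other non--trivial group has this property (see \cite{GPS} for
the history of the question). Obraztsov \cite{O} found such groups by means
of Ol'shanskii's graded diagrams. G\"obel, Paras and Shelah \cite{GPS} then
proved the theorem stated below, without local finiteness, for cardinals
satisfying $\kappa=\kappa^{<\kappa}$. They used J\'onsson's theorem on
homogeneous universal structures, amalgamated free products and HNN
extensions.

Here the group is given by a formula. It is a direct limit
$S\to S^2\to S^3\to\cdots$ of direct powers of an alternating group $S$, and
the only theorem we need is the simplicity of the finite alternating groups
of degree at least $5$. No cardinal arithmetic hypothesis is required.

Controlling normal subgroups through such limits is a known method. It is
the group analogue of Bratteli's description of the ideals in a limit of
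finite dimensional $C^*$--algebras \cite{B}, and limits of products of
alternating groups are studied in \cite{LN}. The closest precedent is due to
R\r{u}\v{z}i\v{c}ka, T\r{u}ma and Wehrung \cite[Section 5]{RTW}, who use
finite products of alternating groups to realize every distributive
algebraic lattice with at most $\aleph_1$ compact elements as the normal
subgroup lattice of a locally finite group. That theorem supplies the right
lattice, but it does not assert that the normal subgroups are isomorphic.
What we add is a choice of embeddings which commutes with a shift of
coordinates. None of the results just mentioned is used in the proof of the
following:

\begin{quote}
{\bf Main Theorem.} For every infinite cardinal $\kappa$ there is a locally
finite group $G$ of cardinal $\kappa$ with a strictly descending principal
series
$$G=G_0\supset G_1\supset\cdots\supset G_n\supset\cdots,
\qquad \bigcap_{n<\omega}G_n=1,$$
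whose terms are all isomorphic to $G$ and are the only non--trivial normal
subgroups of $G$.
\end{quote}

\section{A direct limit of direct powers}

This section defines the group $G$ and its subgroups $G_n$. Fix a set
$\Omega$ of infinite cardinal $\kappa$, and let $S=\Alt(\Omega)$ be the group
of even permutations of $\Omega$ with finite support. We recall three
standard facts.

\begin{proposition}\label{alt}
The group $S$ has the following properties:
\begin{enumerate}
\item[(I)] $S$ is locally finite and has cardinal $\kappa$.
\item[(II)] $S$ is non--abelian and simple.
\item[(III)] There is an injective homomorphism $S\times S\to S$.
\end{enumerate}
\end{proposition}

\noindent
{\bf Proof.} The group $S$ is the directed union of the $\kappa$ distinct
finite non--abelian simple groups $\Alt(F)$, where $F\subseteq\Omega$ and
$5\le|F|<\omega$. This gives (I). A normal subgroup containing an element
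$s\ne1$ contains every such $\Alt(F)$ with $s\in\Alt(F)$, which gives (II).
For (III), split $\Omega$ into two sets of cardinal $\kappa$ and let one copy
of $S$ act on each. $\hfill\square$

\bigskip
Fix a homomorphism as in (III) and write it as $(a,b)\mapsto a*b$. Its
injectivity says that
\begin{equation}\label{star}
a*b=1\quad\Longleftrightarrow\quad a=b=1 .
\end{equation}
For $k\ge1$, define $\varphi_k:S^k\to S^{k+1}$ by
\begin{equation}\label{phi}
\varphi_k(x_1,\dots,x_k)=(y_1,\dots,y_k,y_k),
\quad\mbox{where } y_0=1,\ \ y_i=y_{i-1}*x_i .
\end{equation}
We say that $x=(x_1,\dots,x_k)$ has {\em depth} $n$ if
$x_1=\cdots=x_n=1$ and $x_{n+1}\ne1$. The identity has depth $\infty$. We
write $(1,x)$ for $(1,x_1,\dots,x_k)$.

\begin{lemma}\label{maps}
Let $k\ge1$ and $x\in S^k$.
\begin{enumerate}
\item The map $\varphi_k$ is a homomorphism.
\item If $x$ has finite depth $n$, then the first $n$ entries of
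$\varphi_k(x)$ are $1$, and all its other entries are different from $1$.
In particular, $\varphi_k$ is injective and preserves depth.
\item $\varphi_{k+1}(1,x)=(1,\varphi_k(x))$.
\end{enumerate}
\end{lemma}

\noindent
{\bf Proof.} (i) Since $*$ is a homomorphism, induction on $i$ shows that
each map $x\mapsto y_i$ is a homomorphism.

(ii) By (\ref{star}) and induction, $y_i=1$ if and only if
$x_1=\cdots=x_i=1$, that is, if and only if $i\le n$. As $n<k$, the repeated
entry $y_k$ is different from $1$.

(iii) Applied to $(1,x)$, the recursion in (\ref{phi}) first produces
$1*1=1=y_0$, and so it continues with $y_1,\dots,y_k$. $\hfill\square$

\bigskip
Let $G$ be the direct limit of the embeddings
$$S\xrightarrow{\ \varphi_1\ }S^2\xrightarrow{\ \varphi_2\ }S^3
\xrightarrow{\ \varphi_3\ }\cdots,$$
and let $[x]$ denote the image in $G$ of $x\in S^k$, so that
$[x]=[\varphi_k(x)]$. Then $G$ is the ascending union of the subgroups
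$A_k=[S^k]\cong S^k$. By (I), it is locally finite of cardinal $\kappa$.
By Lemma \ref{maps} (ii), all representatives of an element $g\in G$ have the
same depth, which we call the depth of $g$. Put
$$G_n=\{g\in G: g\mbox{ has depth at least }n\}\qquad(n<\omega).$$
Thus $G_0=G$ and
\begin{equation}\label{level}
G_n\cap A_k=[\{1\}^n\times S^{k-n}]\qquad(k>n).
\end{equation}

\section{Normal subgroups of $G$}

We first check that the $G_n$ form a chain of normal copies of $G$, and then
that $G$ has no other non--trivial normal subgroups.

\begin{proposition}\label{shift}
The $G_n$ form a strictly descending chain of normal subgroups of $G$ with
trivial intersection, and $G_n\cong G$ for all $n<\omega$.
\end{proposition}

\noindent
{\bf Proof.} By (\ref{level}), $G_n\cap A_k$ is a normal subgroup of $A_k$
for all $k>n$, so $G_n$ is a normal subgroup of $G$. Every finite depth
occurs, and only the identity has infinite depth. Hence the chain descends
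strictly and has trivial intersection.

By Lemma \ref{maps} (iii), the rule $\sigma[x]=[(1,x)]$ gives a well--defined
map $\sigma:G\to G$. It is an injective homomorphism on each $A_k$, and
therefore on $G$. By (\ref{level}), $\sigma^n(A_k)=G_n\cap A_{k+n}$. Taking
the union over $k$, we see that $\sigma^n$ maps $G$ isomorphically onto
$G_n$. $\hfill\square$

\bigskip
The next lemma is well known; compare \cite[Lemma 5.1]{RTW}.

\begin{lemma}\label{factor}
If a normal subgroup $N$ of $S^k$ contains an element $z$ with $z_i\ne1$,
then $N$ contains the $i$th direct factor of $S^k$.
\end{lemma}

\noindent
{\bf Proof.} By (II), $S$ has trivial centre, so some $s$ in the $i$th factor
does not commute with $z$. Then $z^{-1}s^{-1}zs$ is a non--trivial element
lying both in $N$ and in that factor. Since the factor is simple, it is
contained in $N$. $\hfill\square$

\begin{theorem}\label{normal}
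Every non--trivial normal subgroup $N$ of $G$ equals $G_n$ for some
$n<\omega$.
\end{theorem}

\noindent
{\bf Proof.} Choose $g\in N$ of least depth $n$. Then $n$ is finite and
$N\subseteq G_n$. Take any $k$ with $g\in A_k$, say $g=[x]$ with $x\in S^k$.
By Lemma \ref{maps} (ii), the representative $\varphi_k(x)\in S^{k+1}$ of $g$
has non--trivial entries in all the positions $n+1,\dots,k+1$. Applying
Lemma \ref{factor} to the normal subgroup $N\cap A_{k+1}$ of
$A_{k+1}\cong S^{k+1}$, we obtain
$$N\supseteq[\{1\}^n\times S^{k+1-n}]=G_n\cap A_{k+1}.$$
This holds for all sufficiently large $k$, so $N=G_n$. $\hfill\square$

\bigskip
In particular, no normal subgroup of $G$ lies strictly between $G_{n+1}$ and
$G_n$, so the series is principal. Proposition \ref{shift} and
Theorem \ref{normal} therefore prove the Main Theorem. The group $G$ is not
simple and, being locally finite, is neither free nor infinite cyclic, so it
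answers Hall's question.

\end{document}
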